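\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\KK{\mathbb{K}}
\def\EE{\mathbb{E}}
\numberwithin{equation}{section}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ncrk}{ncrk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{Clm}{Claim}
\newtheorem{Rem}[Thm]{Remark}

\title{On the integrality gap of Edmonds' problem\\ with coefficients of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear symbolic matrix $A=\sum_k A_kx_k$ determines two integral polytopes ${\cal P}(A)\subseteq{\cal Q}(A)$, which correspond to its rank and its noncommutative rank. Hirai proved that their integrality gap is at least $1/2$, and at least $2/3$ when every $A_k$ is rank-2 skew-symmetric. We study the worst gap under the sole assumption that every $A_k$ has rank at most $r$. In characteristic zero we show that it equals
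\[
\frac12+\frac{1}{2\log_2 r+\log_2\log_2 r+O(1)}.
\]
Over an arbitrary field we determine its excess over $1/2$ up to a factor $2+o(1)$, and we show that the gap for $r=2$ is exactly $2/3$, with no symmetry assumption.
\end{abstract}

\noindent
Keywords: Edmonds' problem, noncommutative rank, integrality gap, operator scaling, edge-isoperimetric inequality\\

\noindent
MSC-classifications: 52B12, 15A03, 05C35

\section{Introduction}

Let $A_1,\ldots,A_m$ be $n\times n$ matrices over a field $\KK$, and let
\begin{equation}\label{eqn:A}
A=\sum_{k=1}^m A_kx_k .
\end{equation}
The task of finding the rank $\rk A$ over $\KK(x_1,\ldots,x_m)$ is known as {\em Edmonds' problem}; see~\cite{Lovasz}. When the variables do not commute, one obtains instead the {\em noncommutative rank (nc-rank)} $\ncrk A$. This is an upper bound for $\rk A$ that can be computed in deterministic polynomial time~\cite{GGOW,IQS2}.

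Both ranks have polyhedral refinements~\cite{Hirai,HIOS}. The exponent vectors of the minors of $A$ span a polytope ${\cal P}(A)$, and those of the blow-ups of its submatrices give a larger polytope ${\cal Q}(A)$. The maxima of the coordinate sum over these polytopes are $\rk A$ and $\ncrk A$. Linear optimization over ${\cal Q}(A)$ is tractable, so one wants to know the {\em integrality gap}, that is, the largest $\gamma$ with $\gamma{\cal Q}(A)\subseteq{\cal P}(A)$. Hirai~\cite{Hirai} proved
\[
\tfrac12{\cal Q}(A)\subseteq{\cal P}(A)
\]
for every $A$, extending an inequality of Fortin and Reutenauer~\cite{FR}. He improved $1/2$ to $2/3$ when every $A_k$ is rank-2 skew-symmetric, using the structure of fractional matroid matchings. Examples of Derksen and Makam~\cite{DM} show that $1/2$ cannot be replaced by a larger absolute constant.

The coefficients arising in combinatorial optimization usually have small rank. Call $\max_k\rk A_k$ the {\em coefficient rank} of $A$, and define
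\[
\gamma_\KK(r):=\max\{\gamma\mid \gamma{\cal Q}(A)\subseteq{\cal P}(A)
\text{ for all $A$ over $\KK$ of coefficient rank $\le r$}\},
\]
where $n$ and $m$ are unrestricted. It is known that $\gamma_\KK(1)=1$~\cite{HIOS,Lovasz}. Iwamasa~\cite{Iwamasa} recently showed that, for coefficient rank $r$, Hirai's hierarchy of polytopes between ${\cal P}(A)$ and ${\cal Q}(A)$ ends at level $r$. For the gap, we know of no earlier bound better than $\gamma_\KK(r)\ge1/2$ for any $r\ge2$.

Our main result (Theorem~\ref{thm:main}) improves this bound for every $r$. In characteristic zero it gives
\begin{equation}\label{eqn:main}
\gamma_\KK(r)=\frac12+\frac{1}{2\log_2 r+\log_2\log_2 r+O(1)}.
\end{equation}
Equivalently, the examples of Derksen and Makam have, up to a constant factor, the smallest coefficient rank among all matrices whose gap is at most theirs. In positive characteristic the upper bound in (\ref{eqn:main}) remains valid, and we prove the lower bound with the denominator doubled. We also show that $\gamma_\KK(2)=2/3$ over every field (Theorem~\ref{thm:two}), which removes skew-symmetry from Hirai's second bound.

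The proof of (\ref{eqn:main}) has three steps. First, the worst polyhedral gap equals the worst ratio of rank to nc-rank (Theorem~\ref{thm:transfer}). Second, a matrix of full nc-rank degenerates to one whose coefficients have total rank at most about $(n/2)\log_2 r$ (Theorem~\ref{thm:sparse}). This step uses an edge-isoperimetric inequality for two consecutive layers of the hypercube, in which we sharpen the second-order term of a bound of Axenovich and Sagdeev~\cite{AS}. Third, small total rank forces the rank to exceed $n/2$ by a definite amount (Proposition~\ref{prop:total}).

Section~\ref{sec:pre} collects the known facts that we use. Section~\ref{sec:results} contains the results and their proofs, except that the isoperimetric inequality is proved in the appendix.

\section{Preliminaries}\label{sec:pre}

We write $\log$ for $\log_2$, ${\bf 1}$ for the all-one vector, and ${\bf 1}_k$ for the $k$-th unit vector. The submatrix with rows $I$ and columns $J$ is $A[I,J]$, and $p(I):=\sum_{i\in I}p_i$. A rectangular matrix is made square by adding zero rows or columns. All constants implicit in $O(\cdot)$ are absolute.

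\subsection{Noncommutative rank}
The nc-rank of $A$ is its rank over the free skew field. We call $A$ {\em nc-nonsingular} if $\ncrk A=n$. As over any skew field, $A$ has an nc-nonsingular submatrix of size $\ncrk A$. The $d$-th {\em blow-up} of $A$ is $A^{\{d\}}:=\sum_kA_k\otimes X_k$, where the $X_k$ are $d\times d$ matrices of distinct commuting variables.

\begin{Thm}[\cite{FR,IQS1}]\label{thm:nc}
With $U$ ranging over the subspaces of $\KK^n$,
\[
\ncrk A=\max_{d\ge1}\frac1d\rk A^{\{d\}}=\min_U\Bigl(n-\dim U+\dim\sum_kA_kU\Bigr).
\]
\end{Thm}
In particular, nc-rank, like rank, is unchanged by transposition and by field extension. We also need the following classical fact.

\begin{Lem}[\cite{Flanders}]\label{lem:Flanders}
Suppose that $M=I_\rho\oplus O$ has maximum rank in a vector space of matrices over an infinite field. Then every member $\left(\begin{smallmatrix}D&F\\G&Z\end{smallmatrix}\right)$ of the space satisfies $Z=O$ and $GF=O$. In particular, every member maps $\ker M$ into $\im M$.
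\end{Lem}
Indeed, the Schur complement $sZ-s^2G(I_\rho+sD)^{-1}F$ must vanish identically in $s$. The last assertion does not depend on the bases, and so it holds for any member $M$ of maximum rank.

\subsection{The two polytopes}
Take $d\ge1$ and $I,J\subseteq[n]$ with $|I|=|J|$. To each monomial of $\det A[I,J]^{\{d\}}$, associate the vector in $\RR^m$ whose $k$-th entry is $1/d$ times the degree of the monomial in the entries of $X_k$. The empty determinant is $1$. Then ${\cal Q}(A)$ is the convex hull of all these vectors, and ${\cal P}(A)$ is the convex hull of those with $d=1$.

For $c\in\ZZ^m$ put $A[c]:=\sum_kA_kx_kt^{c_k}$. The support functions of the two polytopes are
\begin{equation}\label{eqn:support}
\begin{aligned}
f_{{\cal P}(A)}(c)&=\max_{I,J}\ \deg_t\det (A[c])[I,J],\\
f_{{\cal Q}(A)}(c)&=\max_{d,I,J}\ \frac1d\deg_t\det (A[c])[I,J]^{\{d\}}.
\end{aligned}
\end{equation}
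At $c={\bf 1}$ they equal $\rk A$ and $\ncrk A$. For $\gamma\ge0$, the inclusion $\gamma{\cal Q}(A)\subseteq{\cal P}(A)$ is equivalent to $\gamma f_{{\cal Q}(A)}\le f_{{\cal P}(A)}$ on $\ZZ^m$.

\begin{Thm}[{\cite{HIOS}; see \cite[Section 2.3]{Hirai}}]\label{thm:dual}
${\cal Q}(A)$ is an integral polytope. For $c\in\ZZ^m$, the value $f_{{\cal Q}(A)}(c)$ is the minimum of ${\bf 1}^\top p+{\bf 1}^\top q$ over all $p,q\in\ZZ_{\ge0}^n$ and $S,T\in GL_n(\KK)$ such that
\[
(SA_kT)_{ij}\ne0\ \Longrightarrow\ p_i+q_j\ge c_k\qquad(i,j\in[n],\ k\in[m]).
\]
\end{Thm}
Replacing $A$ by $SAT$ changes neither support function. This follows from the Cauchy--Binet formula for ${\cal P}(A)$, and from Theorem~\ref{thm:dual} for ${\cal Q}(A)$.

\section{Results}\label{sec:results}

Throughout this section, let
\[
R(A):=\sum_{k=1}^m\rk A_k,\qquad \lambda(r):=\log r+\frac12\log\log r\quad(r\ge2).
\]

\subsection{Reduction to ranks}
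We first show that weights do not make the worst gap smaller.

\begin{Thm}\label{thm:transfer}
$\gamma_\KK(r)$ is the infimum of $\rk A/n$ over all $n\ge1$ and all nc-nonsingular $n\times n$ matrices $A$ over $\KK$ of coefficient rank at most $r$.
\end{Thm}

\paragraph{Proof of Theorem~\ref{thm:transfer}.}
We use complementary slackness, as is done in~\cite{Hirai} for the skew-symmetric case. Given $A$ and $c$, choose a minimizer $(p,q,S,T)$ in Theorem~\ref{thm:dual}. Obtain $\bar A_k$ from $SA_kT$ by keeping the entries $(i,j)$ with $p_i+q_j=c_k$ and replacing the others by zero. We call $\bar A:=\sum_k\bar A_kx_k$ a {\em leading matrix} for $c$.

\begin{Lem}\label{lem:leading}
A leading matrix has the following properties.
\begin{itemize}
\item[(1)] $\rk\bar A\le\rk A$, and $\rk\bar A_k\le\rk A_k$ for all $k$.
\item[(2)] If $\det\bar A[I,J]\neq0$, then $f_{{\cal P}(A)}(c)\ge p(I)+q(J)$.
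\item[(3)] There is an nc-nonsingular submatrix $\bar A[I,J]$ such that $I$ and $J$ contain the supports of $p$ and $q$, respectively.
\end{itemize}
\end{Lem}
\begin{proof}
We may assume that $S=T=I_n$. Multiply row $i$ of $A[c]$ by $t^{-p_i}$ and column $j$ by $t^{-q_j}$. The result is a polynomial in $t^{-1}$ with constant term $\bar A$. This gives (1). It also shows that $\det(A[c])[I,J]^{\{d\}}$ has degree at most $d(p(I)+q(J))$, and that the coefficient in this degree is $\det\bar A[I,J]^{\{d\}}$. Taking $d=1$ gives (2). For (3), take $d,I,J$ attaining the maximum in (\ref{eqn:support}). Then the degree is $d({\bf 1}^\top p+{\bf 1}^\top q)$. Since $p,q\ge0$, the sets $I,J$ contain the supports, and $\det\bar A[I,J]^{\{d\}}\ne0$.
\end{proof}

Let $\gamma$ be the infimum in the theorem. The weight $c={\bf 1}$ shows $\gamma_\KK(r)\le\gamma$. By passing to a largest nc-nonsingular submatrix, we see that $\rk B\ge\gamma\ncrk B$ for every $B$ of coefficient rank at most $r$.

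Now let $A$ have coefficient rank at most $r$, and let $\bar A$ be a leading matrix for $c\in\ZZ^m$. For $s=1,2,\ldots$, put $N_s:=\{i\mid p_i\ge s\}$. By Lemma~\ref{lem:leading}\,(3), the matrix $\bar A[N_s,[n]]$ has nc-rank $|N_s|$. By (1) of the lemma and the preceding paragraph, its rank is at least $\gamma|N_s|$. The sets $N_s$ are nested. Hence $\bar A$ has a row basis $I$ over $\KK(x_1,\ldots,x_m)$ that contains a row basis of every $\bar A[N_s,[n]]$, and then
\[
p(I)=\sum_{s\ge1}|I\cap N_s|\ge\gamma\sum_{s\ge1}|N_s|=\gamma\,{\bf 1}^\top p.
\]
In the same way we find a column basis $J$ with $q(J)\ge\gamma\,{\bf 1}^\top q$. A row basis and a column basis always meet in a nonsingular submatrix. Therefore Lemma~\ref{lem:leading}\,(2) gives $f_{{\cal P}(A)}(c)\ge\gamma f_{{\cal Q}(A)}(c)$. \qed

\subsection{Sparse degeneration}
The leading matrix for a generic weight has small total rank, however many variables $A$ has.

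\begin{Thm}\label{thm:sparse}
Let $r\ge2$, and let $A$ be an nc-nonsingular $n\times n$ matrix of coefficient rank at most $r$. Then there is an nc-nonsingular $n\times n$ matrix $\bar A$ such that
\[
\rk\bar A\le\rk A,\qquad R(\bar A)\le\frac n2\bigl(\lambda(r)+O(1)\bigr).
\]
\end{Thm}

\paragraph{Proof of Theorem~\ref{thm:sparse}.}
A {\em layered graph} is a bipartite graph with vertex classes $X,Y$, together with finitely many functions $z_h:X\cup Y\to\{0,1\}$, satisfying the following.
\begin{itemize}
\item[(L1)] For some integer $a$, the sum $\sum_hz_h$ equals $a$ on $X$ and $a+1$ on $Y$.
\item[(L2)] The ends of each edge differ in exactly one $z_h$. We call $h$ the {\em type} of the edge.
\item[(L3)] The edges of each type form a matching.
\end{itemize}
Thus an edge of type $h$ joins $X\cap z_h^{-1}(0)$ to $Y\cap z_h^{-1}(1)$. Subgraphs of layered graphs are layered. The basic example is the graph between two consecutive layers of a hypercube, but we allow distinct vertices to have the same values of all $z_h$.

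\begin{Lem}\label{lem:iso}
A layered graph with $v\ge1$ vertices has at most
\[
\frac v4\Bigl(\log v+\frac12\log(1+\log v)+O(1)\Bigr)
\]
edges.
\end{Lem}
The proof is in the appendix. For two consecutive layers of a hypercube, Axenovich and Sagdeev~\cite{AS} proved the bound $\frac14v\log v+v\log(2+\log v)$. Our second-order coefficient $1/8$ is attained by the two middle layers, and we need it for (\ref{eqn:main}).

\begin{Lem}\label{lem:width}
Let $r\ge2$. A layered graph with $v$ vertices and at most $r$ edges of each type has at most $\frac v4(\lambda(r)+O(1))$ edges.
\end{Lem}
\begin{proof}
Partition the vertex set recursively. As long as a part has more than $r$ vertices and spans an edge, split it according to the value of $z_h$, where $h$ is the type of that edge. A split into parts of sizes $v_0\le v_1$ cuts at most $\min(v_0,r)$ edges.

We claim that at most $2u-r$ edges are ever cut inside a part of size $u>r$. This is clear if the part is not split. Otherwise, by induction, the number of cut edges is at most
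\[
v_0,\qquad v_0+(2v_1-r),\qquad\text{or}\qquad r+(2v_0-r)+(2v_1-r),
\]
according as none, one, or both of $v_0,v_1$ exceed $r$. Each of these is at most $2u-r$.

Hence at most $2v$ edges are cut in total. Every final part that spans an edge has at most $r$ vertices, and we apply Lemma~\ref{lem:iso} to each such part.
\end{proof}

We now grade a leading matrix by $\ZZ^m$. Gradings of this kind are familiar from torus-fixed points in quiver moduli; see~\cite{Weist}. Let $b:=2n+1$ and $c_k:=nb^m+b^k$, and let $\bar A$ be a leading matrix for $c$. Since $A$ is nc-nonsingular, $f_{{\cal Q}(A)}(c)\ge n^2b^m$. Take $I,J$ as in Lemma~\ref{lem:leading}\,(3). The support of $\bar A[I,J]$ contains a perfect matching, by Theorem~\ref{thm:nc} and Hall's theorem. Hence
\[
n^2b^m\le f_{{\cal Q}(A)}(c)=p(I)+q(J)\le|I|\,(n+1)b^m .
\]
This forces $|I|=n$, so $\bar A$ is nc-nonsingular.

Let $X$ be the set of columns and $Y$ the set of rows. Join column $j$ to row $i$ by an edge of {\em color} $k$ if $(\bar A_k)_{ij}\ne0$. On such an edge we have $p_i+q_j=c_k$. Consider a cycle, and let $a\in\ZZ^m$ be the alternating sum of the vectors ${\bf 1}_k$ over the colors of its edges. Then ${\bf 1}^\top a=c^\top a=0$ and $|a_k|\le n$. Thus $\sum_ka_kb^k=0$, which implies $a=0$.

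Consequently there is a labeling $g:X\cup Y\to\ZZ^m$ that vanishes at one column of each connected component and satisfies $g(i)=g(j)+{\bf 1}_k$ on every edge of color $k$. The entries of the labels lie in $[-n,n]$. Their sum is $0$ on $X$ and $1$ on $Y$. For $k\in[m]$ and integers $s$ with $-n<s\le n$, let $z_{k,s}$ be the indicator function of $\{g_k\ge s\}$. These functions satisfy (L1) and (L2), and an edge of type $(k,s)$ has color $k$.

For each $k$, a largest nonzero minor of $\bar A_k$ provides a matching of color $k$ with $\rk\bar A_k\le r$ edges. The union of these matchings is a layered graph with $2n$ vertices, $R(\bar A)$ edges, and at most $r$ edges of each type. Lemma~\ref{lem:width} completes the proof. \qed

\subsection{Integrality gap}
The following is our main result.

\begin{Thm}\label{thm:main}
There is an absolute constant $C>0$ such that the following hold for all $r\ge2$.
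\begin{itemize}
\item[(1)] If $\KK$ has characteristic zero, then
\[
\gamma_\KK(r)\ge\frac12+\frac1{\min\{2\lambda(r)+C,\ 4r-2\}}.
\]
\item[(2)] For every field $\KK$,
\[
\gamma_\KK(r)\ge\frac12+\frac1{\min\{4\lambda(r)+C,\ 8r\}}.
\]
\item[(3)] Let $\nu$ be the largest integer with $\binom{2\nu}{\nu}\le r$. For every field $\KK$,
\[
\gamma_\KK(r)\le\frac12+\frac1{4\nu+2},\qquad\text{and}\qquad 4\nu+2\ge2\lambda(r)-C.
\]
\end{itemize}
\end{Thm}
Parts (1) and (3) together give (\ref{eqn:main}). The lower bounds rest on the next inequalities.

\begin{Prop}\label{prop:total}
Let $A$ be an nc-nonsingular $n\times n$ matrix, and put $\rho:=\rk A$ and $R:=R(A)$.
\begin{itemize}
\item[(1)] If $\KK$ has characteristic zero, then $2\rho-n\ge n^2/(2R-n)$.
\item[(2)] For every field $\KK$, we have $2\rho-n\ge n^2/(4R)$.
\end{itemize}
\end{Prop}
Note that $R\ge n$, by Theorem~\ref{thm:nc} with $U=\KK^n$.

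\paragraph{Proof of Proposition~\ref{prop:total}\,(1).}
We combine operator scaling~\cite{Gurvits} with a trace estimate, in the spirit of the rank bounds for design matrices~\cite{BDWY,DGOS}. The entries of the $A_k$ generate a field that embeds in $\CC$, so we may assume $\KK=\CC$.

Consider the closure of the orbit $\{(SA_kT)_k\mid S,T\in SL_n(\CC)\}$. For some $d$, the polynomial $\det A^{\{d\}}$ is nonzero, and it is the same at all points of the closure. Hence the closure does not contain zero. Replace $A$ by a point of the closure that minimizes $\sum_k\tr A_k^*A_k$. This increases neither $\rk A$ nor any $\rk A_k$. We keep $\rho$ and $R$ for the original values. By differentiating at the minimum, we see that $\sum_kA_kA_k^*$ and $\sum_kA_k^*A_k$ are orthogonal to all traceless Hermitian matrices. After multiplying $A$ by a scalar, we therefore have
\[
\sum_kA_kA_k^*=\sum_kA_k^*A_k=I_n .
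\]
The matrices $A_k^*A_k$ have at most $R$ nonzero eigenvalues altogether, and these sum to $n$. Hence $\sum_k\tr\bigl((A_k^*A_k)^2\bigr)\ge n^2/R$.

Let $M:=\sum_k\zeta_kA_k$, where the $\zeta_k$ are independent and uniform on the unit circle. Then $\EE\tr M^*M=n$. The expectation of $\bar\zeta_i\zeta_j\bar\zeta_k\zeta_l$ is $1$ if $(i,k)=(j,l)$ or $(i,k)=(l,j)$, and is $0$ otherwise. Thus
\[
\EE\tr\bigl((M^*M)^2\bigr)=2n-\sum_k\tr\bigl((A_k^*A_k)^2\bigr)\le2n-\frac{n^2}{R}.
\]
Since $\rk M\le\rho$, the Cauchy--Schwarz inequality gives
\[
n^2\le\EE\bigl[(\tr M^*M)^2\bigr]\le\rho\,\EE\tr\bigl((M^*M)^2\bigr)\le\rho\Bigl(2n-\frac{n^2}R\Bigr).
\]
So $\rho\ge nR/(2R-n)$, which is the assertion. \qed

\paragraph{Proof of Proposition~\ref{prop:total}\,(2).}
Here a random order of the variables takes the place of the random phases, much as in the Caro--Wei bound for independent sets. We may assume that $\KK$ is infinite.

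A {\em step} of $A_k$ is a pair of subspaces $T\subset T'\subseteq\im A_k$ with $\dim T'/T=1$. Given a step and a subspace $V\subseteq\KK^n$, put
\[
\chi(V):=\dim(V\cap T')-\dim(V\cap T).
\]
This is $1$ if $V\cap T'\not\subseteq T$ and $0$ otherwise. In particular, $\chi$ is nondecreasing in $V$.

\begin{Lem}\label{lem:cover}
Let $A$ be nc-nonsingular, and let $(U_i,W_i)$ be finitely many pairs of subspaces of $\KK^n$, with weights $\omega_i\ge0$. Suppose that
\begin{equation}\label{eqn:cover}
\sum_i\omega_i\chi(A_kU_i)\le\sum_i\omega_i\chi(W_i)
\end{equation}
for every $k$ and every step of $A_k$. Then $\sum_i\omega_i\dim U_i\le\sum_i\omega_i\dim W_i$.
\end{Lem}
\begin{proof}
We compare the Harder--Narasimhan filtrations of the supermodular functions
\[
f(Z):=\sum_i\omega_i\dim(U_i\cap Z),\qquad g(Z):=\sum_i\omega_i\dim(W_i\cap Z).
\]
For $s>0$, let $E_s$ and $F_s$ be subspaces of largest dimension maximizing $f(Z)-s\dim Z$ and $g(Z)-s\dim Z$, respectively. The first maximum is a piecewise linear function of $s$. It equals $f(\KK^n)$ at $s=0$, vanishes for large $s$, and has slope $-\dim E_s$ away from its breakpoints. The second behaves in the same way. Hence
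\[
f(\KK^n)=\int_0^\infty\dim E_s\,ds,\qquad g(\KK^n)=\int_0^\infty\dim F_s\,ds.
\]
It suffices to show $A_kE_s\subseteq F_s$ for all $k$, since then $\dim E_s\le\dim F_s$ by Theorem~\ref{thm:nc}.

Put $Y':=A_kE_s$, $Y:=Y'\cap F_s$, and $Z:=E_s\cap A_k^{-1}(Y)$. Let $b:=\dim Y'/Y=\dim E_s/Z$. Then
\begin{align*}
sb\le f(E_s)-f(Z)&\le\sum_i\omega_i\bigl(\dim(A_kU_i\cap Y')-\dim(A_kU_i\cap Y)\bigr)\\
&\le g(Y')-g(Y)\le g(F_s+Y')-g(F_s).
\end{align*}
The first inequality is the optimality of $E_s$. The second holds because $A_k$ embeds $(U_i\cap E_s)/(U_i\cap Z)$ in $(A_kU_i\cap Y')/(A_kU_i\cap Y)$. The third is the sum of (\ref{eqn:cover}) along a flag from $Y$ to $Y'$, and the fourth is supermodularity. Thus $F_s+Y'$, which has dimension $\dim F_s+b$, is also a maximizer. Therefore $b=0$, as required.
\end{proof}

For $N\subseteq[m]$, put $K_N:=\bigcap_{j\in N}\ker A_j$ and $V_N:=\sum_{j\in N}\im A_j$.

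\begin{Lem}\label{lem:order}
For every linear order on $[m]$ there are subspaces $U,W\subseteq\KK^n$, of dimensions $n-\rho$ and $\rho$, with the following property. If $k\in[m]$ and $N$ is the set of predecessors of $k$, then
\[
A_kU\subseteq W,\qquad A_kU\subseteq V_N,\qquad A_kK_N\subseteq W.
\]
\end{Lem}
\begin{proof}
We may assume that the order is the natural one. Choose nonzero $\xi_k\in\KK$ such that $\sum_k\xi_kA_k$ has rank $\rho$. Then $M(t):=\sum_k\xi_kt^kA_k$ has rank $\rho$, which is the maximum rank in the $\KK(t)$-span of the $A_k$. Intersect its kernel and its image over $\KK(t)$ with $\KK[t]^n$. The resulting submodules have torsion-free quotients, so they are direct summands, of ranks $n-\rho$ and $\rho$. Let $U$ and $W$ be their images under $t\mapsto0$.

The first inclusion follows from Lemma~\ref{lem:Flanders} over $\KK(t)$. For the second, let $M(t)u(t)=0$ with $u(t)\in\KK[t]^n$. Reduce this equation modulo $V_N$ and take the coefficient of $t^k$. This gives $A_ku(0)\in V_N$. For the third, let $u\in K_N$. Then $t^{-k}M(t)u$ is a polynomial vector in the image of $M(t)$, and its value at $0$ is $\xi_kA_ku$.
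\end{proof}

Let $y_1,\ldots,y_m$ be independent and uniform on $[0,1]$. Order $[m]$ by increasing $y_k$, and let $(U,W)$ be the pair given by Lemma~\ref{lem:order} for this order. Put $N(y):=\{j\mid y_j<y\}$ and $\beta:=n/(2R)\le1/2$.

Fix $k$ and a step of $A_k$, and put $D(N):=\chi(A_kK_N)-\chi(V_N)$. This function is nonincreasing in $N$. By Lemma~\ref{lem:order},
\[
\chi(W)-\chi(A_kU)\ge\max\{0,\ D(N(y_k))\}.
\]
Conditioning on $y_k$, we obtain
\[
\EE\bigl[\chi(W)-\chi(A_kU)\bigr]\ge\int_0^\beta\EE\,D(N(y)\setminus\{k\})\,dy\ge\int_0^\beta\EE\,D(N(y))\,dy .
\]
This is (\ref{eqn:cover}) for the following family: the pair $(U,W)$ of each order, with weight $1/m!$, and each pair $(K_N,V_N)$, with weight $\int_0^\beta\Pr[N(y)=N]\,dy$. Since $\dim K_N-\dim V_N\ge n-2\sum_{j\in N}\rk A_j$, Lemma~\ref{lem:cover} yields
\[
2\rho-n\ge\int_0^\beta\EE\bigl[\dim K_{N(y)}-\dim V_{N(y)}\bigr]\,dy\ge\int_0^\beta(n-2yR)\,dy=\frac{n^2}{4R}.
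\]
This completes the proof. \qed

\paragraph{Proof of Theorem~\ref{thm:main}.}
For (1) and (2), by Theorem~\ref{thm:transfer}, it suffices to bound $\rk A/n$ for an nc-nonsingular $A$ of coefficient rank at most $r$. Proposition~\ref{prop:total} says that every nc-nonsingular $n\times n$ matrix $B$ satisfies
\begin{equation}\label{eqn:ratio}
\frac{\rk B}n\ge\frac12+\frac1{4R(B)/n-2}\qquad\text{and}\qquad\frac{\rk B}n\ge\frac12+\frac1{8R(B)/n},
\end{equation}
in characteristic zero and in any characteristic, respectively. Taking for $B$ the matrix $\bar A$ of Theorem~\ref{thm:sparse} gives the bounds involving $\lambda(r)$.

For the other two bounds, take a vertex $u$ of ${\cal Q}(A)$ with ${\bf 1}^\top u=n$. It is a nonnegative integer vector by Theorem~\ref{thm:dual}, so it has at most $n$ nonzero entries. It comes from a monomial of some $\det A^{\{d\}}$. Hence $B:=\sum_{k:u_k>0}A_kx_k$ is nc-nonsingular. As $\rk B\le\rk A$ and $R(B)\le rn$, we conclude by (\ref{eqn:ratio}).

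For (3), we use the example of~\cite{DM}, and verify its properties in every characteristic. Let $m:=2\nu+1$, and let $A_k:\bigwedge^\nu\KK^m\to\bigwedge^{\nu+1}\KK^m$ be exterior multiplication by ${\bf 1}_k$. Then $n=\binom{2\nu+1}\nu$. Multiplication by any nonzero vector has rank $\binom{2\nu}\nu$, as one sees by extending the vector to a basis. Thus $\rk A_k=\rk A=\binom{2\nu}\nu$.

The standard bases are indexed by subsets $N\subseteq[m]$, which we order by $\sum_{j\in N}2^j$. The {\em leading set} of a nonzero vector is the largest set in its support. The number of leading sets that occur in a subspace is its dimension. If $u$ has leading set $N$ and $k\notin N$, then $A_ku$ has leading set $N\cup\{k\}$. The inclusion graph between $\nu$-sets and $(\nu+1)$-sets is regular, so it has a perfect matching. Hence $\dim\sum_kA_kU\ge\dim U$ for every subspace $U$, and $A$ is nc-nonsingular. It follows that
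\[
\gamma_\KK(r)\le\frac{\rk A}n=\frac{\nu+1}{2\nu+1}=\frac12+\frac1{4\nu+2}.
\]
Finally, $\binom{2\nu}\nu\le r<4\binom{2\nu}\nu$, so Stirling's formula gives $\log r=2\nu-\frac12\log\nu+O(1)$. Therefore $\lambda(r)=2\nu+O(1)$. \qed

\subsection{Rank-2 matrices}
In characteristic zero, Theorem~\ref{thm:main} already gives $\gamma_\KK(2)=2/3$. A direct argument proves this over every field.

\begin{Thm}\label{thm:two}
If every $A_k$ has rank at most $2$, then
\[
\frac23{\cal Q}(A)\subseteq{\cal P}(A).
\]
The constant $2/3$ is best possible over every field.
\end{Thm}

\paragraph{Proof of Theorem~\ref{thm:two}.}
Sharpness is Theorem~\ref{thm:main}\,(3) with $r=2$. By Theorem~\ref{thm:transfer}, it remains to show $\ncrk A\le3\rho/2$, where $\rho:=\rk A$. We may assume that $\KK$ is infinite and that the span of the $A_k$ contains $I_\rho\oplus O$. Lemma~\ref{lem:Flanders}, applied to $A_k$ and to $A_k+A_l$, gives
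\[
A_k=\begin{pmatrix}D_k&F_k\\G_k&O\end{pmatrix},\qquad G_kF_k=O,\qquad G_kF_l=-G_lF_k .
\]
The zero block implies $\rk F_k+\rk G_k\le\rk A_k\le2$.

Define a graph on $[m]$ by joining $k$ and $l$ when $G_kF_l\ne O$. Let $s$ be the number of its components that contain an edge. If $k$ is not isolated, then $F_k$ and $G_k$ are both nonzero, and hence both have rank one. Write $F_k=u_ka_k^\top$ and $G_k=b_kv_k^\top$. Two non-isolated vertices $k,l$ are adjacent exactly when $v_k^\top u_l\ne0$, and in this case
\[
(v_k^\top u_l)\,b_ka_l^\top=-(v_l^\top u_k)\,b_la_k^\top\ne O.
\]
So within a component, all $a_k$ are parallel and all $b_k$ are parallel.

Let $Y\subseteq\KK^\rho$ be the sum of the column spaces of $F_k$ over the isolated $k$, and let $Y'\subseteq\KK^\rho$ be the sum of the row spaces of $G_k$ over the same $k$. Consider the vectors $(0,w)\in\KK^\rho\oplus\KK^{n-\rho}$ with $a_k^\top w=0$ for all non-isolated $k$. They form a subspace of dimension at least $n-\rho-s$, which every $A_k$ maps into $Y\oplus0$. Theorem~\ref{thm:nc}, together with the same argument for $A^\top$, gives
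\begin{equation}\label{eqn:twocovers}
\ncrk A\le\rho+s+\dim Y,\qquad\ncrk A\le\rho+s+\dim Y'.
\end{equation}

Choose one edge from each of the $s$ components, and let $N$ be the set of their $2s$ ends. The matrix $(v_k^\top u_l)_{k,l\in N}$ has exactly one nonzero entry in each row and column. Each $v_k$ is orthogonal to $Y$. Hence the vectors $u_l$ $(l\in N)$ are linearly independent modulo $Y$. Moreover, $Y'$ is orthogonal to $Y$ and to all these $u_l$. Thus $2s+\dim Y+\dim Y'\le\rho$. Adding the two inequalities in (\ref{eqn:twocovers}), we obtain $2\ncrk A\le3\rho$. \qed

\begin{Rem}
We leave two questions open. The first is whether (\ref{eqn:main}) holds in positive characteristic. It would suffice to extend Proposition~\ref{prop:total}\,(1) to all fields. The second is whether $\gamma_\KK\bigl(\binom{2\nu}\nu\bigr)=(\nu+1)/(2\nu+1)$ holds exactly for every $\nu$. This is true for $\nu\le1$. For larger $\nu$, in characteristic zero, Theorem~\ref{thm:main} proves it up to an error $O(\nu^{-2})$.
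\end{Rem}

\appendix
\section{Proof of Lemma~\ref{lem:iso}}

As in~\cite{AS}, we split the graph along one coordinate and use induction. To obtain the sharp second-order term, we include the imbalance between $X$ and $Y$ in the induction hypothesis. Let $H$ be the binary entropy function, and put
\[
\kappa:=1-\frac1{2\ln2}=0.278\ldots,\qquad\eta:=0.03 .
\]

\begin{Clm}
For $\pi,\theta\in[0,1]$ and $\sigma:=2\theta-1$,
\begin{equation}\label{eqn:entropy}
4\min\{\pi\theta,\ (1-\pi)(1-\theta)\}\le(1-\kappa\sigma^2-\eta\sigma^4)H(\pi).
\end{equation}
In particular, $4\pi(1-\pi)\le H(\pi)$.
\end{Clm}
\begin{proof}
We may assume $0<\theta<1$. As a function of $\pi$, the left side is linear on $[0,1-\theta]$ and on $[1-\theta,1]$, and the right side is concave. Both vanish at $0$ and $1$. So it suffices to treat $\pi=1-\theta$, where the left side is $1-\sigma^2$.

We have $H(\theta)=1-\sum_{i\ge1}a_i\sigma^{2i}$, where $a_i=1/(2i(2i-1)\ln2)$ and $\sum_ia_i=1$. Hence
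\[
\frac{H(\theta)}{1-\sigma^2}=\sum_{j\ge0}b_j\sigma^{2j},\qquad b_j:=\sum_{i>j}a_i,\qquad b_0=1,\quad b_1=\kappa .
\]
Since $a_{i+1}\ge\frac25a_i$ for $i\ge2$, we have $b_j\ge\frac25b_{j-1}$ for $j\ge2$. Therefore
\[
b_j-\kappa b_{j-1}-\eta b_{j-2}\ge\bigl((\tfrac25-\kappa)\kappa-\eta\bigr)b_{j-2}\ge0\qquad(j\ge2).
\]
This shows $(1-\kappa\sigma^2-\eta\sigma^4)\sum_jb_j\sigma^{2j}\ge1$, as required.
\end{proof}

Consider a layered graph with $v\ge1$ vertices and $e$ edges. Put $L:=\log v$, $\theta:=|X|/v$, and $\sigma:=2\theta-1$. We show that
\begin{equation}\label{eqn:induction}
\frac{4e}v\le(1-\kappa\sigma^2)L+\psi(L),
\end{equation}
where
\[
\psi(L):=\frac12\log(1+L)+M\bigl(2-(1+L)^{-1/3}\bigr)
\]
and $M\ge2^{12}$ is an absolute constant chosen below. This implies the lemma. The function $\psi$ is concave and at least $M$ on $[0,\infty)$, and
\[
\psi'(L)=\frac{1-\kappa}{1+L}+\frac M3(1+L)^{-4/3}>0.
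\]
Suppose that (\ref{eqn:induction}) fails, and take a counterexample with $v$ minimum. Since $4e/v\le v$, we have $L>12$. Also
\begin{equation}\label{eqn:dense}
\frac{4e}v>(1-\sigma^2)(L+1)=4\theta(1-\theta)(L+1).
\end{equation}

We first choose the coordinate along which to split. For a nonconstant $z_h$ and $i=0,1$, put
\[
V_i:=z_h^{-1}(i),\quad\pi_i:=\frac{|V_i|}v,\quad\theta_i:=\frac{|V_i\cap X|}{|V_i|},\quad w_h:=\pi_0\pi_1,\quad\tau_h:=\theta_0-\theta_1 .
\]
Then $\theta_0=\theta+\pi_1\tau_h$ and $\theta_1=\theta-\pi_0\tau_h$. The edges of type $h$ form a matching between $V_0\cap X$ and $V_1\cap Y$. So their number $e_h$ satisfies
\begin{equation}\label{eqn:cut}
\begin{aligned}
\frac{e_h}v\le\min\{\pi_0\theta_0,\ \pi_1(1-\theta_1)\}
&=\min\{\pi_0\theta,\ \pi_1(1-\theta)\}+w_h\tau_h\\
&\le w_h(1+\tau_h).
\end{aligned}
\end{equation}
For a uniformly random vertex, $w_h\tau_h$ is the covariance of $z_h$ and the indicator of $Y$. By (L1), it follows that $\sum_hw_h\tau_h=\theta(1-\theta)$. If every $\tau_h$ exceeded $1/L$, then summing (\ref{eqn:cut}) would give $e/v\le(L+1)\theta(1-\theta)$, contrary to (\ref{eqn:dense}). We may therefore fix $h$ with $\tau:=\tau_h\le1/L$.

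Write $w:=w_h$, $H:=H(\pi_0)$, $L_i:=\log|V_i|=L+\log\pi_i$, and $\sigma_i:=2\theta_i-1$. Then $\sum_i\pi_iL_i=L-H$ and $\sum_i\pi_i\sigma_i=\sigma$. The subgraphs induced on $V_0$ and $V_1$ satisfy (\ref{eqn:induction}). By the concavity of $\psi$,
\[
\frac{4e}v\le\frac{4e_h}v+\Sigma+\psi(L)-H\psi'(L),\qquad\Sigma:=\sum_{i=0,1}\pi_i(1-\kappa\sigma_i^2)L_i .
\]
To reach a contradiction, it suffices to prove
\begin{equation}\label{eqn:goal}
\frac{4e_h}v+\Sigma\le(1-\kappa\sigma^2)L+H\psi'(L).
\end{equation}

Suppose first that $\min_i\pi_i\le2^{-6}$. Then $4e_h/v\le4\min_i\pi_i\le\frac23H$. From $\sum_i\pi_i\sigma_i^2\ge\sigma^2$ and $\sigma_i^2\le1$ we get $\Sigma\le(1-\kappa\sigma^2)L-(1-\kappa)H$. Since $1-\kappa>2/3$, inequality (\ref{eqn:goal}) follows.

Suppose next that $\min_i\pi_i>2^{-6}$, so that $L-6\le L_i\le L$. Substituting $\sigma_0=\sigma+2\pi_1\tau$ and $\sigma_1=\sigma-2\pi_0\tau$ gives
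\[
\Sigma=(1-\kappa\sigma^2)(L-H)-4\kappa w\bigl(\sigma\tau(L_0-L_1)+\tau^2(\pi_1L_0+\pi_0L_1)\bigr).
\]
Combining this with the first line of (\ref{eqn:cut}), with (\ref{eqn:entropy}), and with $6\kappa<2$, we obtain
\[
\frac{4e_h}v+\Sigma\le(1-\kappa\sigma^2)L-\eta\sigma^4H+4w\phi,\qquad
\phi:=\tau+2|\sigma\tau|-\kappa(L-6)\tau^2 .
\]
As $4w\le H$, it remains to show $\phi\le\eta\sigma^4+\psi'(L)$. We may assume $\phi>0$. Then $|\tau|<3/(\kappa(L-6))\le22/L$. Since $2\kappa<1$, the function $\tau-\kappa L\tau^2$ is increasing for $\tau\le1/L$, and so it is at most $(1-\kappa)/L$ there. Hence
\[
\phi\le\frac{1-\kappa}L+\frac{44|\sigma|}L+O(L^{-2})\le\frac{1-\kappa}{1+L}+\eta\sigma^4+O(L^{-4/3}),
\]
where the last step uses Young's inequality. The implied constants do not depend on $M$. For $M$ large enough, the right side is at most $\eta\sigma^4+\psi'(L)$. This proves (\ref{eqn:goal}), and hence the lemma. \qed

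\end{document}
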